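\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\mean}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Holomorphic isometric immersions]{Failure of Runge approximation for holomorphic isometric immersions}
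\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(n\) be large and \(n(n+3)/2<N<n^2\). We prove that all entire free
solutions \(f:\C^n\to\C^N\) of the Nash equation
\(\sum df_i^2=\sum dx_a^2\) satisfy a further algebraic differential equation,
which does not hold for all local solutions. Hence the Oka principle with
approximation, or with jet interpolation, fails for free holomorphic isometric
immersions. The range includes the dimension \((n+2)(n+3)/2\) in which Gromov
proved the real \(h\)-principle. The bound \(n^2\) is optimal for
approximation up to a term linear in \(n\).
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Oka principle says that many analytic problems on Stein manifolds have only
topological obstructions. It goes back to Oka \cite{Oka} and Grauert
\cite{Grauert}. Gromov \cite{GromovPDR,GromovOka} recast it as an
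\(h\)-principle and began the programme of extending it from maps to solutions
of holomorphic differential relations; see \cite[\S1]{ForstnericSurvey}.
Positive results are known for immersions \cite{GromovPDR}, submersions
\cite{ForstnericActa}, null curves \cite{AF} and Legendrian curves \cite{AFL}.
In its usual form the principle includes Runge approximation and jet
interpolation. Approximation is also the standard means of constructing global
solutions \cite[\S2]{ForstnericSurvey}.

The model underdetermined nonlinear system is the isometric immersion equation
of Nash \cite{Nash}. In the real case, free isometric immersions of an
\(n\)-manifold into \(\mathbb R^N\) satisfy the \(h\)-principle for
\(N\ge(n+2)(n+3)/2\) \cite[p.~12]{GromovPDR}. We consider the holomorphic
counterpart: does the Oka principle hold for free isometric immersions in
dimension \(n^2/2+O(n)\)? We show that in its usual form it does not, even for
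the flat metric on \(\C^n\).

Equip \(\C^N\) with the bilinear product \(u\cdot v=\sum u_iv_i\), and write
\(f_a,f_{ab},\ldots\) for partial derivatives. A holomorphic map \(f\) from a
domain in \(\C^n\) to \(\C^N\) is \emph{free} if the \(n(n+3)/2\) vectors
\(f_a\), \(f_{ab}\) \((a\le b)\) are linearly independent at every point. By a
\emph{solution} we always mean a free holomorphic map satisfying
\begin{equation}\label{eq:nash}
f_a\cdot f_b=\delta_{ab}\qquad(1\le a,b\le n).
\end{equation}

\begin{theorem}\label{thm:main}
There is an integer \(n_0\) with the following property. If \(n\ge n_0\) and
\begin{equation}\label{eq:range}
\frac{n(n+3)}2<N<n^2,
\end{equation}
then there is a polynomial \(\cQ\) in finitely many derivatives of \(f\) such
that
\begin{enumerate}[label=\textup{(\roman*)}]
\item \(\cQ(f)\equiv0\) for every entire solution \(f:\C^n\to\C^N\);
\item \(\cQ(f)(0)\ne0\) for some solution defined near \(0\).
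\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:runge}
Let \(n,N\) be as in Theorem~\ref{thm:main}, and let \(K\subset\C^n\) be a
compact convex neighborhood of \(0\). There is a solution on a neighborhood of
\(K\) which is not a uniform limit on \(K\) of entire solutions, and which has
a finite jet at \(0\) that no entire solution attains.
\end{corollary}

Entire solutions do exist as soon as \(N\ge n(n+5)/2\); see
Remark~\ref{rem:example}. The upper bound in \eqref{eq:range} is
asymptotically sharp. This follows from the classical linearization of the
Nash equation in a split target \cite{Greene,GromovRokhlin}, and we record the
statement for comparison.

\begin{proposition}\label{prop:positive}
If \(N\ge n^2+5n+2\), then every solution near a compact convex set
\(K\subset\C^n\) is a uniform limit on \(K\) of entire solutions.
\end{proposition}

Thus the dimension from which Runge approximation holds is \(n^2+O(n)\), about
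twice the dimension of the real theory.

\medskip
\noindent\textbf{Proof strategy.}
\smallskip

A naive count explains the factor two. The system \eqref{eq:nash} consists of
\(s=n(n+1)/2\) quadrics in \(N\) unknowns, and a smooth complete intersection of
\(s\) quadrics in \(\mathbb P^{N-1}\) has ample canonical bundle when
\(N<2s\). The solution space is very singular at infinity, so this count is not
a proof. We replace it by three ingredients.

First, once the \(J\)-jet of \(f\) is fixed, the equations are affine-linear in
the derivatives of order between \(J\) and about \(2J\). These derivatives
outnumber the lower ones by a factor exponential in \(n\).

Second, for an entire solution the logarithmic derivatives of the differential
invariants of \(f\) are small on average. This confines the higher derivatives
to a convex body. We bound its volume by decomposing variations of \(f\) into
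plane waves. The bound is uniform over all degenerations, and it is favorable
when \(N<n^2\).

Third, a Siegel lemma produces one polynomial which is small on all these
convex bodies and is divisible by a high power of a Wronskian. Comparing
spherical means shows that it vanishes along every entire solution.

\medskip
\noindent\textbf{Relation with jet differentials.}
\smallskip

Theorem~\ref{thm:main} is an analogue of the theorem of Green--Griffiths
\cite{GreenGriffiths} and Demailly \cite{Demailly} that entire curves in a
variety of general type satisfy an algebraic differential equation. See
\cite{Cadorel} for an algebraic proof and \cite{PacienzaRousseau} for sources
of higher dimension. The use of high-order jets and of the logarithmic
derivative lemma is taken from that theory. We do not use Morse inequalities.
Instead we count monomials by the law of large numbers, as in Diophantine
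approximation \cite{Roth,FaltingsWustholz}.

Our method needs large \(n\), and we have not computed \(n_0\). It does not
decide the bare existence form of the \(h\)-principle, in which neither
approximation nor interpolation is required.

\medskip
\noindent\textbf{Question.}
Is every holomorphic Riemannian metric on \(\C^n\) induced by an entire map to
\(\C^N\) with \(N=n^2/2+O(n)\)?

\medskip
\noindent\textbf{Organization of the paper.}
\smallskip

Section~\ref{sec:tools} collects the preliminaries.
Section~\ref{sec:waves} proves the plane-wave estimate, and
Section~\ref{sec:siegel} the Siegel lemma. They are combined in
Section~\ref{sec:linear}. The three statements above are proved in
Section~\ref{sec:proof}.

\section{Jets, spherical means, and lattices}\label{sec:tools}

Put
\[
s=\frac{n(n+1)}2,\qquad k=N-n-s,\qquad \vartheta=\frac{2n+k}{2s}.
\]
We assume \eqref{eq:range}, which is equivalent to
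\begin{equation}\label{eq:theta}
k\ge1,\qquad \frac12-\vartheta\ge\frac1{2s}.
\end{equation}

\subsection{Jets of solutions}

Let \(S^d\) be the space of forms of degree \(d\) in \(x\), and write
\(\varphi^{(d)}\) for the degree-\(d\) part of a power series \(\varphi\). Let
\(\cP_j\) be the space of forms of degree \(j\) in a dual variable \(\xi\),
with its monomial basis, and put \(f_P=P(\partial)f\). A \emph{Gram entry of
type \((i,j)\)} is a function \(\partial^\alpha f\cdot\partial^\beta f\) with
\(|\alpha|=i\ge1\) and \(|\beta|=j\ge1\).

Let \(G\) be the \(s\times s\) matrix of entries of type \((2,2)\), and put
\(\Delta=\det G\). Differentiating \eqref{eq:nash} gives \(f_a\cdot f_{bc}=0\)
and \(f_{ab}\cdot f_{cd}=-f_a\cdot f_{bcd}\). Hence, for a solution,
\[
G(\kappa,\kappa')=q(\kappa\kappa')\quad(\kappa,\kappa'\in\cP_2)
\]
with \(q\in\cP_4^*\). The determinant \(\Delta\) is a nonzero polynomial in
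\(q\), as one sees by taking for \(q\) a real Gaussian integral.

Where \(\Delta\ne0\), the orthogonal complement \(\nu\) of the vectors
\(f_a,f_{ab}\) is a nondegenerate space of dimension \(k\). For \(P\in\cP_3\)
let \(z(P)\) be the orthogonal projection of \(f_P\) to \(\nu\), and put
\(Z(P,P')=z(P)\cdot z(P')\). The matrix \(Z\) is a Schur complement in the Gram
matrix of the derivatives of order at most three. This defines it as a rational
function of an arbitrary \(3\)-jet.

Fix distinct cubic monomials \(P_1,\ldots,P_k\). Put \(e_i=z(P_i)\), let \(F\)
be the \(N\times N\) matrix with columns \(f_a,f_{ab},f_{P_i}\), and put
\(W=\det F\). For a solution,
\begin{equation}\label{eq:W}
W^2=\Delta\det(e_i\cdot e_j).
\end{equation}

Write \(df\cdot df=(f_a\cdot f_b)\) and
\((D\theta)_{ab}=\frac12(\partial_a\theta_b+\partial_b\theta_a)\). Nash's
identity is
\begin{equation}\label{eq:identity}
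d(f+\varphi)\cdot d(f+\varphi)
=df\cdot df+2D(\varphi\cdot df)-2\varphi\cdot\partial^2f
+d\varphi\cdot d\varphi .
\end{equation}
For a symmetric tensor \(g\), put
\[
\mathsf S(g)_{abcd}=\partial_c\partial_dg_{ab}+\partial_a\partial_bg_{cd}
-\partial_b\partial_cg_{ad}-\partial_a\partial_dg_{bc}.
\]
By the Saint-Venant lemma, a symmetric tensor with entries in \(S^d\),
\(d\ge1\), is killed by \(\mathsf S\) if and only if it equals \(D\theta\) for
some \(\theta\in(S^{d+1})^n\), and \(\theta\) is then unique. We fix a linear
left inverse \(D^{-1}\) in each degree. Note that
\(\mathsf S(df\cdot df)_{abcd}=2(f_{ad}\cdot f_{bc}-f_{ab}\cdot f_{cd})\).
For \(r\ge2\) we may therefore define \(\cY_r\) as the variety of free
\(r\)-jets at \(0\) with
\[
I-df\cdot df=O(|x|^r),\qquad \mathsf S(df\cdot df)=O(|x|^{r-1}).
\]

\begin{lemma}\label{lem:formal}
The projection \(\cY_{r+1}\to\cY_r\) is surjective. Its fibres are affine
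spaces modelled on
\[
\{\varphi\in(S^{r+1})^N:\ \varphi\cdot df(0)=0,\quad
\varphi\cdot\partial^2f(0)\in D(S^{r+2})^n\}.
\]
Every point of \(\cY_r\) is the jet of a solution defined near \(0\).
\end{lemma}

\begin{proof}
Represent a point of \(\cY_r\) by a polynomial \(f\) of degree at most \(r\),
and put \(g=I-df\cdot df\). Then \(g^{(r)}=2D\theta\) for some \(\theta\). By
\eqref{eq:identity}, the jet of \(f+\varphi\) lies in \(\cY_{r+1}\) exactly
when
\[
\varphi\cdot df(0)=\theta,\qquad
\mathsf S\bigl(g^{(r+1)}+2\varphi\cdot\partial^2f(0)\bigr)=0.
\]
By freeness, \(\varphi\cdot df(0)\) and \(\varphi\cdot\partial^2f(0)\) can be
prescribed arbitrarily. This proves the first two assertions.

The variety \(\cY_2\) is smooth, because the Gram map is a submersion on
linearly independent tuples, and the \(\cY_r\) are its prolongations. Thus the
system is formally integrable. An analytic formally integrable system has an
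analytic solution through every point of every prolongation
\cite[Theorem~9.1]{Goldschmidt}. Apply this to maps
\(\mathbb R^n\to\C^N\) and complexify.
\end{proof}

In particular, every \(q\) with \(\Delta\ne0\) and every linear map
\(z:\cP_3\to\nu\) occur on \(\cY_3\). The entry \(f_{111}\cdot f_{11}\) can be
varied without changing them.

\begin{lemma}\label{lem:gram}
Every Gram entry of type \((j+1,j)\) is a constant linear combination of first
derivatives of entries of type \((j,j)\).
\end{lemma}

\begin{proof}
Arrange the \(2j+1\) indices cyclically. For an arc \(I\) of \(j\) consecutive
positions, put \(\Gamma_I=\partial_{I^c}f\cdot\partial_If\). If \(I'\) is the
arc immediately following \(I\), then \(\Gamma_I+\Gamma_{I'}\) is a first
derivative of \(\partial_If\cdot\partial_{I'}f\). The permutation
\(I\mapsto I'\) has odd order, so an alternating sum of these relations gives
\(2\Gamma_I\).
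\end{proof}

\subsection{Spherical means}\label{subsec:means}

Let \(\mean h\) be the mean of \(h\) on the sphere of radius \(r\ge2\) in
\(\C^n\). Let \(u\not\equiv0\) be entire. By plurisubharmonicity,
\(\mean{\log|u|}\ge-O(1)\). The logarithmic derivative lemma \cite{Vitter}
gives
\begin{equation}\label{eq:ldl}
\mean{\log^+|\partial^\alpha u/u|}
=O\bigl(\log^+\mean{\log^+|u|}+\log r\bigr)
\end{equation}
for \(r\) outside a set of finite measure. If \(u\) is a polynomial, the left
side is bounded. If \(\mean{\log^+|u|}\) is \(O(\log r)\), respectively
\(O(1)\), along a sequence \(r\to\infty\), then \(u\) is a polynomial,
respectively a constant.

\subsection{Lattices}\label{subsec:lattices}

By the curve selection lemma \cite[Theorem~2.5.5]{BCR}, the quotient of two
positive semialgebraic functions is bounded if it is bounded along every arc
given by convergent Puiseux series. We shall therefore work over the field
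\(\K\) of such series in \(\tau\), with \(|\tau|=1/e\) and valuation ring
\(\OO\). Over \(\K\), vectors and matrices carry the maximum norm.

A \emph{lattice} \(L\subset\K^d\) is a finitely generated \(\OO\)-submodule of
rank \(d\). In a suitable basis of \(\OO^d\) it is a polydisc, with
\emph{radii} \(r_1\le\cdots\le r_d\). If \(L=\{t:\|\Lambda t\|\le1\}\), the
radii are the reciprocals of the sizes of the singular values of \(\Lambda\)
along the arc. For \(c\in|\K|\), we write \(cL\) for the product of \(L\) with
an element of absolute value \(c\). For \(\lambda\in|\K^*|\), put
\[
\vol L=\sum\log r_i,\qquad
\vol_\lambda L=\sum\log\max(r_i,\lambda^{-1})=\vol(L+\lambda^{-1}\OO^d).
\]
Volume is additive in exact sequences. The Smith normal form also gives the
following facts.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item If \(L'\subset L\) and \(\vol L-\vol L'\le\delta\), then
\(L\subset e^\delta L'\).
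\item If \(\Pi\) is a subspace and \(i\le\dim\Pi\), then
\(r_i(L)\le r_i(L\cap\Pi)\).
\item \(\vol_\lambda(X\OO^d)=\max\{\log|\det(X+E)|:\|E\|\le\lambda^{-1}\}\).
\end{enumerate}
In a nondegenerate quadratic space we measure volume in an orthonormal basis.
The dual lattice then satisfies \(\vol L^*=-\vol L\).

Finally, the norm of a polynomial map \(\C^n\to\K^d\) is maximal on a dense
Zariski open set, where it equals the largest norm of a coefficient.

\section{The plane-wave estimate}\label{sec:waves}

This section is pure linear algebra. Its link with variations of \(f\) appears
in the proof of Proposition~\ref{prop:upper}.

\subsection{The invariants and the statement}

For \(\xi\in\C^n\) and \((\eta,w)\in\C^n\oplus\nu\), define
\(q_\xi(\eta,w)\in\cP_4^*\) by
\[
q_\xi(\eta,w)(P)=\partial_\eta P(\xi)+w\cdot z(\partial_\xi P),
\]
where \(\partial_\eta\) and \(\partial_\xi\) are directional derivatives. For a
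column \(v\in\cP_2\) of \(G^{-1}\), define \(\Phi^v_\xi(\eta,w)\in\cP_2^*\) by
\[
\Phi^v_\xi(\eta,w)(\kappa)=q_\xi(\eta,w)(v\kappa).
\]
Using the basis \(e_1,\ldots,e_k\) of \(\nu\), we regard \(q_\xi\) and
\(\Phi_\xi^v\) as matrices with \(n+k\) columns. Their entries are polynomials
in \(\xi\), \(G^{-1}\) and \(Z\).

Let \(\cU_1\) be the set of entries of \(G\) and \(G^{-1}\). Let \(\cU_2\) be
the set of coefficients, with respect to \(\xi\), of
\begin{itemize}
\item the maximal minors of \(q_\xi\);
\item the \(s\times s\) minors of the matrices \((\Phi_\xi^v\mid G\mid I)\)
which use all of the first \(n+k\) columns.
\end{itemize}
We discard the functions that vanish identically in \((q,z)\). Put
\[
h_1=\log(\|G\|\,\|G^{-1}\|),\qquad h_2=\log^+\frac{\|Z\|}{\|G\|},\qquad
H=\vartheta\log|\Delta|-\frac{h_1+h_2}{16s^2}.
\]

For the rest of the section, fix a \(\K\)-valued pair \((q,z)\) at which
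\(\Delta\), \(W\) and all functions in \(\cU_1\cup\cU_2\) are nonzero. A
frequency \(\zeta\in\C^n\) and a vector \((\eta,w)\in\K^n\oplus\nu\) determine
two infinitesimal variations:
\[
\delta_1q=q_\zeta(\eta,w);\qquad\qquad
\delta_2q=0,\quad\delta_2z(P)=P(\zeta)w.
\]
Let \(L(\zeta)\) be the set of \((\eta,w)\) such that \(|\delta_iu|\le|u|\) for
all \(u\in\cU_i\), \(i=1,2\). The discarded functions satisfy these
inequalities trivially.

\begin{proposition}\label{prop:wave}
For general \(\zeta\in\C^n\), the set \(L(\zeta)\) is a lattice, and
\(\vol L(\zeta)\le H\).
\end{proposition}

\subsection{Two lemmas}

\begin{lemma}\label{lem:quadrics}
Let \(S\subset\cP_2\) be a complex subspace of dimension \(j\), and let
\(0\ne v\in S\). If \(v(\xi)\ne0\), then
\(\kappa\mapsto\partial_\xi(v\kappa)\) is injective on \(\cP_2\). For general
\(\xi\), the differentials \(d(v\kappa)(\xi)\), \(\kappa\in S\), span a space
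of dimension at least \(nj/s\).
\end{lemma}

\begin{proof}
If \(\partial_\xi(v\kappa)=0\), then \(v\kappa\) is constant on every line
parallel to \(\xi\). Since \(v\) has degree two on each such line,
\(\kappa=0\).

The span in question contains \(dv(\xi)\), so it is the span of all
\(d\kappa(\xi)\). Its general dimension is the transcendence degree of \(S\).
This is at least the rank of the exponent vectors of the \(j\) leading
monomials of \(S\). View these monomials as the edges of a graph with loops on
\(n\) vertices. A component with \(c\) vertices and a loop has rank \(c\) and
at most \(c(c+1)/2\) edges. One without loops has rank at least \(c-1\) and at
most \(c(c-1)/2\) edges. So the rank is at least \(2j/(n+1)=nj/s\).
\end{proof}

By the lemma, for general \(\xi\) the first \(n\) columns of \(\Phi_\xi^v\) are
independent, and its restriction to \(\nu\) is arbitrary as \(z\) varies. Since
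\(n+k\le s\), some minor in the definition of \(\cU_2\) is not identically
zero. Hence, at our point, \(\Phi_\xi^v\) and \(q_\xi\) are injective for
general \(\xi\).

We consider two settings. Each consists of a matrix \(\Phi_\xi\), a lattice
\(A\) in its target, and vectors \(y_{\xi,\zeta}\) in the target.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item \(\Phi_\xi=\Phi_\xi^v\), with \(v\) rescaled to norm one;
\(A=G\OO^s+c\OO^s\) for some \(c\ge0\); and
\(y_{\xi,\zeta}(\kappa)=\partial_\xi(v\kappa)(\zeta)\).
\item \(\Phi_\xi=q_\xi\); \(A\) is the standard lattice; and
\(y_{\xi,\zeta}(P)=\partial_\xi P(\zeta)\).
\end{enumerate}
Use the norms defined by \(A\) on the target and its exterior powers. Let
\(\omega_\xi\) be the wedge product of the columns of \(\Phi_\xi\), and call
\(\xi\) \emph{good} if \(\|\omega_\xi\|\) is maximal. For good \(\xi\), let
\(M_A(\xi)\) be the projection of \(\Phi_\xi^{-1}(A)\) to \(\nu\). Let
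\(1/\varrho_A\) be the value, for general \((\xi,\zeta)\), of
\[
\operatorname{dist}(y_{\xi,\zeta},\im\Phi_\xi)
=\|y_{\xi,\zeta}\wedge\omega_\xi\|/\|\omega_\xi\|.
\]
It is nonzero, because for general \(\xi\) the vectors \(y_{\xi,\zeta}\) span a
space of dimension \(s\) or \(\dim\cP_3\), and both exceed \(n+k\).

\begin{lemma}\label{lem:dual}
For general \(\zeta\) and every good \(\xi\), the projection of \(L(\zeta)\) to
\(\nu\) is contained in \(\varrho_AM_A(\xi)^*\).
\end{lemma}

\begin{proof}
Let \((\eta,w)\in L(\zeta)\). In setting (I), choose a basis of \(A\) among the
columns of \(G\) and \(cI\). In both settings the coordinates of
\(\omega_\xi\) are then among the minors defining \(\cU_2\), up to factors
independent of \(\xi\) and \(z\). Therefore
\(\|\delta_2\omega_\xi\|\le\max\|\omega\|\) for every \(\xi\).

The first \(n\) columns of \(\Phi_\xi\) are fixed by \(\delta_2\). The column
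corresponding to \(e_i\) has variation
\[
(w\cdot e_i)\,y_{\xi,\zeta}+P_i(\zeta)\,\Phi_\xi(0,w).
\]
Hence \(\delta_2\omega_\xi\) is the sum of \(y_{\xi,\zeta}\wedge\omega'_\xi\)
and a multiple of \(\omega_\xi\). Here \(\omega'_\xi\) is the contraction of
\(\omega_\xi\) with the functional \((\eta',w')\mapsto w\cdot w'\), and it is
polynomial in \(\xi\).

Extend a basis of \(A\cap\im\Phi_\xi\) to a basis of \(A\). In this basis we
see that \(\|\omega'_\xi\|/\|\omega_\xi\|\) is the norm of the functional on
\(\Phi_\xi^{-1}(A)\), and that
\[
\operatorname{dist}(y_{\xi,\zeta},\im\Phi_\xi)\,\|\omega'_\xi\|
\le\|\delta_2\omega_\xi\|.
\]
Thus \(\|\omega'_\xi\|\le\varrho_A\max\|\omega\|\) for general \(\xi\), and
therefore for all \(\xi\). At a good \(\xi\) this is the assertion.
\end{proof}

\subsection{The volume computation}

\begin{proof}[Proof of Proposition~\ref{prop:wave}]
The substitution \((q,z,\eta,w)\mapsto(c^2q,cz,c^2\eta,cw)\) adds
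\((2n+k)\log|c|\) to both sides. So we may assume that \(\|G\|=1\). Write
\(L=L(\zeta)\), and let \(L'\) be its projection to \(\nu\).

\medskip
\noindent\textbf{Step 1: the estimate involving \(h_1\).}
\smallskip

Choose a basis \(\kappa_1,\ldots,\kappa_s\) of \(\OO^s\) which is orthogonal
for \(G\), ordered so that the numbers \(\gamma_j=|G(\kappa_j,\kappa_j)|\)
increase. Let \(v\) be a column of \(G^{-1}\) of maximal norm. On \(L\) we have
\(\|\delta_1v\|\le\|v\|\), and \(\delta_1v=-G^{-1}\Phi_\zeta^v(\eta,w)\). In
setting (I) this says that
\[
L\subset\Phi_\zeta^{-1}(A_0),\qquad A_0=G\OO^s.
\]
In particular \(L\) is a lattice.

Put \(\varrho=\varrho_{A_0}\) and \(A_1=A_0+\varrho\OO^s\). By
Lemma~\ref{lem:quadrics}, applied to the reduction of \(v\), the vectors
\(y_{\xi,\zeta'}\), \(\zeta'\in\C^n\), generate \(\OO^s\) for general \(\xi\).
Hence \(A_0\) and \(A_1\) have the same image in the cokernel of \(\Phi_\xi\).
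It follows that \(\varrho_{A_1}=\varrho\) and
\begin{equation}\label{eq:index}
\vol\Phi_\zeta^{-1}(A_1)-\vol\Phi_\zeta^{-1}(A_0)=\vol A_1-\vol A_0=a_-,
\end{equation}
where
\[
a_-=\sum_j\log^+(\varrho/\gamma_j),\qquad
a_+=\sum_j\log^+(\gamma_j/\varrho).
\]

Put \(N_i=\{\eta:\Phi_\zeta(\eta,0)\in A_i\}\). We claim that
\begin{equation}\label{eq:eta}
\vol N_0\le\vol N_1\le\frac ns\sum_j\log\max(\gamma_j,\varrho)
=n\log\varrho+\frac ns\,a_+ .
\end{equation}
The lattice \(N_1\) is defined by
\(|\partial_\eta(v\kappa_j)(\zeta)|\le\max(\gamma_j,\varrho)\). Since
\(\|v\|=1\) and \(\|Gv\|=\gamma_1\), the reduction of \(v\) lies in the span of
the reductions of those \(\kappa_j\) with \(\gamma_j=\gamma_1\). So
Lemma~\ref{lem:quadrics} applies whenever \(\gamma_j<\gamma_{j+1}\) or \(j=s\).
It shows that the reductions of the first \(j\) defining forms have rank at
least \(nj/s\). Select greedily \(n\) forms with independent reductions.
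Summation by parts gives \eqref{eq:eta}.

By Lemma~\ref{lem:dual},
\(L'\subset M_{A_0}(\zeta)\cap\varrho M_{A_1}(\zeta)^*\). We bound \(\vol L'\)
by the average of the two volumes, and use
\(\vol N_i+\vol M_{A_i}(\zeta)=\vol\Phi_\zeta^{-1}(A_i)\) together with
\eqref{eq:index} and \eqref{eq:eta}. This gives
\begin{align*}
\vol L&\le\vol N_0+\tfrac12\bigl(\vol M_{A_0}(\zeta)+k\log\varrho
-\vol M_{A_1}(\zeta)\bigr)\\
&=\tfrac12(\vol N_0+\vol N_1)+\tfrac k2\log\varrho-\tfrac12a_-\\
&\le\vartheta s\log\varrho+\tfrac ns\,a_+-\tfrac12a_-\\
&=\vartheta\log|\Delta|-\tfrac k{2s}\,a_+-(\tfrac12-\vartheta)a_- .
\end{align*}
The last line uses \(\log|\Delta|=s\log\varrho+a_+-a_-\). Since
\(a_++a_-\ge h_1\), condition \eqref{eq:theta} yields
\begin{equation}\label{eq:first}
\vol L\le\vartheta\log|\Delta|-\frac{h_1}{2s}.
\end{equation}

\medskip
\noindent\textbf{Step 2: the estimate involving \(h_2\).}
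\smallskip

We use setting (II) and write \(M(\xi)=M_A(\xi)\). The vectors
\(y_{\xi,\zeta}\) have complex entries and span a space of dimension greater
than \(n+k\), so \(\varrho_A=1\). For \(\xi\ne0\) we have
\(q_\xi^{-1}(A)\cap\K^n=\OO^n\). Hence \(\vol M(\xi)\) is the same for all good
\(\xi\).

The conditions imposed by the entries of \(G\) give
\(L\subset q_\zeta^{-1}(A)\). Put \(\delta=-\vol L'\). Then
\(\vol L\le-\delta\), and by Lemma~\ref{lem:dual},
\[
L'\subset M(\zeta)\cap M(\xi)^*\qquad\text{for every good }\xi.
\]
Taking \(\xi=\zeta\) shows that the scalar product is integral on \(L'\), so
\(\delta\ge0\). Moreover \(\vol M(\xi)^*=-\vol M(\zeta)\le\delta\). By (L1),
\(M(\xi)^*\subset e^{2\delta}L'\).

If \(P\) is a complex quartic with \(dP(\xi)=0\), then
\(z(\partial_\xi P)\in M(\xi)^*\) by the definition of \(q_\xi\). As \(\xi\)
runs over the good points, these cubics \(\partial_\xi P\) span \(\cP_3\).
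Indeed, by density their span does not change if all \(\xi\ne0\) are allowed,
so it is a nonzero \(\mathrm{GL}_n\)-invariant subspace. Consequently
\(\|Z\|\le e^{4\delta}\). Since \(\log|\Delta|\ge-sh_1\), we obtain
\begin{equation}\label{eq:second}
\vol L\le-\frac{h_2}4\le\vartheta\log|\Delta|+\frac s2h_1-\frac{h_2}4.
\end{equation}
The convex combination of \eqref{eq:first} and \eqref{eq:second}, with weight
\(1/(4s^2)\) on the latter, gives \(\vol L\le H\).
\end{proof}

\section{An auxiliary polynomial}\label{sec:siegel}

Let \(\Lambda\) be a complex matrix with \(\rho\) columns and singular values
\(s_1\ge\cdots\ge s_\rho>0\). For \(\lambda>0\), put
\(V_\lambda(\Lambda)=\prod_j\min(s_j,\lambda)\). The next lemma gives one
polynomial whose size on every ellipsoid \(\{\|\Lambda(p)t\|\le1\}\) of an
algebraic family is essentially bounded by the volume of that ellipsoid.

\begin{lemma}\label{lem:siegel}
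Consider two matrices with \(\rho\) columns whose entries are rational
functions on \(\C^b\). Suppose that, over a common denominator, the numerators
have degree at most \(d_0\). Let \(\varepsilon>0\) satisfy
\begin{equation}\label{eq:count}
8(b+1)\rho^2(d_0\rho^2+1)^b<\exp(\varepsilon^2\rho/4).
\end{equation}
Then there are a nonzero form \(\Psi\) of degree \(\rho\) on \(\C^\rho\) and a
constant \(C\) with the following property. If \(\Lambda\) is either of the two
matrices and \(\Lambda(p)\) is defined and injective, then for all
\(t\in\C^\rho\) and \(\lambda>0\),
\begin{equation}\label{eq:siegel}
|\Psi(t)|\le C\,\frac{\|\Lambda(p)t\|^\rho}{V_\lambda(\Lambda(p))}\,
\max\Bigl(1,\frac{\lambda}{s_\rho(\Lambda(p))}\Bigr)^{\varepsilon\rho}.
\end{equation}
\end{lemma}

\begin{proof}
The inequality is unchanged when \(\Lambda\) and \(\lambda\) are scaled
together. So we may assume that \(\Lambda\) is polynomial of degree at most
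\(d_0\).

Let \(g\) be a constant matrix with \(\rho\) rows, let
\(g'\in\mathrm{GL}_\rho(\C)\), and let \(m_j\) be the leading \(j\times j\)
minor of \(g\Lambda g'\), with \(m_0=1\). It is a linear form in
\(\wedge^j\Lambda\). The points \(([\wedge^j\Lambda(p)])_{1\le j\le\rho}\) lie
in a projective variety of dimension at most \(b\). At any given point of this
variety, a general pair \((g,g')\) makes all \(m_j\) nonzero. By induction on
dimension, there are \(b+1\) pairs such that every point is served by one of
them. By compactness, for every \(p\) one of these pairs satisfies
\[
|m_j|\asymp\|\wedge^j\Lambda(p)\|=s_1\cdots s_j\qquad(1\le j\le\rho),
\]
with constants independent of \(p\).

For this pair, write \(g\Lambda g'=U_-\operatorname{diag}(m_j/m_{j-1})U_+\),
with \(U_-\) and \(U_+\) lower and upper unitriangular. The entries of the
\(j\)-th column of \(U_-\) are \(j\times j\) minors divided by \(m_j\), so
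\(U_-^{\pm1}\) is bounded. Hence \(y=U_+g'^{-1}t\) satisfies
\[
|y_j|\le C\|\Lambda(p)t\|/\tilde s_j,\qquad \tilde s_j=\min(s_j,\lambda).
\]
Call a monomial \(y^\alpha\) of degree \(\rho\) \emph{bad} if
\(\alpha_{j+1}+\cdots+\alpha_\rho>\rho-j+\varepsilon\rho\) for some \(j\). For
every other monomial, summation by parts gives
\[
\prod_j\tilde s_j^{-\alpha_j}\le
V_\lambda(\Lambda(p))^{-1}(\tilde s_1/\tilde s_\rho)^{\varepsilon\rho}.
\]
It therefore suffices that \(\Psi(g'U_+^{-1}y)\) contain no bad monomial,
identically in \(p\), for both matrices and all pairs used.

The entries of the \(j\)-th column of \(U_+^{-1}\) are minors of size \(j-1\)
divided by \(m_{j-1}\). After multiplication by \(\prod m_{j-1}^{\alpha_j}\),
the coefficient of \(y^\alpha\) is thus a polynomial in \(p\) of degree at most
\(d_0\rho^2\). Its vanishing imposes at most \((d_0\rho^2+1)^b\) linear
conditions on \(\Psi\).

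Encode monomials as words in \(\rho\) stars and \(\rho-1\) bars. There are at
least \(2^{2\rho-1}/(2\rho)\) of them. A bad word has a final segment in which
the stars outnumber the bars by more than \(\varepsilon\rho\). By Hoeffding's
inequality, at most \(2^{2\rho-1}\cdot2\rho\exp(-\varepsilon^2\rho/4)\) binary
words have this property. So the proportion of bad monomials is at most
\(4\rho^2\exp(-\varepsilon^2\rho/4)\). By \eqref{eq:count}, there are fewer
conditions than coefficients of \(\Psi\).
\end{proof}

\section{The linear range of the Nash equation}\label{sec:linear}

From now on \(n\) is large, and
\[
J=\lfloor2^{\sqrt n}\rfloor,\qquad R=2J-3,\qquad\varepsilon=2^{-n/4},
\qquad\mu=\sum_{d=J+1}^R\dim S^d.
\]
In the expressions \(n^{O(1)}\), \(J^{O(1)}\) and \(O(n/J)\), the implied
constants are absolute. All other constants may depend on \(n\) and \(N\). Note
that \(n^{O(1)}=o(\sqrt J)\) and \(J^{O(1)}=o(1/\varepsilon)\).

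\subsection{Linear coordinates on the higher jets}

Let \(p\) be a polynomial map \(\C^n\to\C^N\) of degree at most \(J\), with
\(W\ne0\) at the origin. Such maps form an open set in \(\C^b\), where
\(b=N\binom{J+n}n\). Put \(g=I-dp\cdot dp\). Let \(\C^\rho\) be the space of
tuples
\[
t=\bigl(t_0,(\psi^{(d)},\theta^{(d+1)})_{J<d\le R}\bigr),\qquad
t_0\in\C,\quad\psi^{(d)}\in(S^d)^k,\quad\theta^{(d+1)}\in(S^{d+1})^n.
\]
Put \(\theta^{(J+1)}=\frac12t_0D^{-1}g^{(J)}\), and let \(\psi\) and \(\theta\)
be the sums of their homogeneous parts. Define a polynomial map
\(\varphi=\varphi(p,t)\) of degree at most \(R\) by
\begin{equation}\label{eq:phi}
\varphi\cdot dp=\theta,\qquad
\varphi\cdot\partial^2p=D\theta-\tfrac12t_0g,\qquad
\varphi\cdot p_{P_i}=\psi_i,
\end{equation}
all modulo terms of degree greater than \(R\). It is linear in \(t\) and
rational in \(p\), with denominator \(W^{R+1}\). If \(p\in\cY_J\), then
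\(\varphi=O(|x|^{J+1})\).

Let \(f\) be a solution near \(0\), with Taylor polynomial \(p\) of degree
\(J\). Define \(t(f)\) by \(t_0=1\), \(\theta=(f-p)\cdot dp\) and
\(\psi_i=(f-p)\cdot p_{P_i}\). Its coordinates are polynomials in the Gram
entries of \(f\) at \(0\). Since \(d(f-p)\cdot d(f-p)=O(|x|^{2J})\), identity
\eqref{eq:identity} shows that \(p+\varphi(p,t(f))\) is the \(R\)-jet of \(f\).

By Lemma~\ref{lem:formal}, the pair \((\psi^{(d)},\theta^{(d+1)})\) may be
chosen freely on passing from \(\cY_{d-1}\) to \(\cY_d\). Thus, for fixed
\(p\in\cY_J\) with \(W\ne0\),
\begin{equation}\label{eq:realized}
\text{every \(t\) with \(t_0=1\) equals \(t(f)\) for a solution with \(J\)-jet
\(p\).}
\end{equation}

Define a nonzero quadratic form on \(\cP_4^*\) by
\[
\mathfrak b(q)=\sum_{a=1}^n\bigl(q(\xi_a\xi_1^2\xi_2)^2
-q(\xi_a\xi_1^3)\,q(\xi_a\xi_1\xi_2^2)\bigr).
\]
Choose a solution \(f_*\) for which \(\Delta\), \(W\), \(\mathfrak b(q)\),
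\(f_{111}\cdot f_{11}\) and all functions in \(\cU_1\cup\cU_2\) are nonzero at
\(0\). Let \(\mathcal G\) be the set of Gram entries of type \((i,j)\) with
\(i\le4\) and \(j\le3\). Choose \(c_0\in\C\) such that no \(\Gamma+c_0\),
\(\Gamma\in\mathcal G\), vanishes for \(f_*\) at \(0\). Put
\[
\cU=\cU_1\cup\cU_2\cup\{\Gamma+c_0:\Gamma\in\mathcal G\}.
\]
These are rational functions of a \(4\)-jet. On solutions their denominators
are powers of \(\Delta\).

We now define two matrices with \(\rho\) columns. The first is given by
\[
\Lambda^0(p)t=(t_0,\varphi(p,t)).
\]
The second, \(\Lambda(p)\), has the rows
\[
\frac{\partial^\alpha\bigl[t_0u(p)+du_p(\varphi(p,t))\bigr](0)}{u(p)(0)},
\qquad u\in\cU,\quad|\alpha|\le R-4,
\]
where \(du_p\) is the linearization of \(u\) at \(p\). The terms of
\(u(p+\varphi)\) which are nonlinear in \(\varphi\) are \(O(|x|^{2J-6})\), and
\(R-4=2J-7\). Hence, for a solution,
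\begin{equation}\label{eq:logder}
\Lambda(p)\,t(f)=\bigl(\partial^\alpha u(f)/u(f)\bigr)_{u,\alpha}(0).
\end{equation}

For \(J\le d\le R\) we have \(\dim S^{d+1}=(1+O(n/J))\dim S^d\) and
\(\dim S^d=O(n/J)\mu\). Also \(\binom{R+n}n\ge2^{n-1}\binom{J+n}n\). Therefore
\begin{equation}\label{eq:sizes}
\rho=(n+k)\mu\,(1+O(n/J)),\qquad\rho/b\ge2^{n-2}/n^2.
\end{equation}
The set \(\cU\) has at most \(\exp(n^{O(1)})\) elements, each of degree
\(n^{O(1)}\). Thus \(\Lambda^0\) and \(\Lambda\) satisfy the degree hypothesis
of Lemma~\ref{lem:siegel} with \(\log(d_0\rho)\le n^{O(1)}\). By
\eqref{eq:sizes}, condition \eqref{eq:count} holds for large \(n\). We fix the
resulting form \(\Psi\).

\subsection{Divisibility by the Wronskian}

For an entire solution \(f\), put \(t(x)=t(f(x+\cdot))\). This is an entire
map to \(\C^\rho\).

\begin{proposition}\label{prop:divisible}
Let \(\mu'=\mu-\lceil2J\varepsilon\rho\rceil\). If \(f\) is an entire solution
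with \(W\not\equiv0\), then \(\Psi(t(x))/W(x)^{\mu'}\) is entire.
\end{proposition}

\begin{proof}
We work near a point \(x_0\), on the set \(\{W\ne0\}\), and let \(p\) be the
\(J\)-jet at \(x\). The vector \(\Lambda^0t(x)\) is bounded, and
\(\|\Lambda^0\|\le C|W|^{-2J}\). By \eqref{eq:phi}, \(\Lambda^0\) has a left
inverse which is polynomial in \(p\). So \(s_\rho(\Lambda^0)\) is bounded
below.

Since \(f\) is free, there are constant vectors \(n_1,\ldots,n_k\) which
complete \(f_a,f_{ab}\) to a basis near \(x_0\). Consider the linear map
\[
t\longmapsto\Bigl(t_0,\bigl(D^{-1}(\varphi^{(d)}\cdot\partial^2p(0)),\
(\varphi^{(d)}\cdot n_i)_i\bigr)_{J<d\le R}\Bigr).
\]
It is the composition of \(\Lambda^0\) with a bounded matrix, and it is block
triangular with respect to \(d\). By \eqref{eq:phi}, its \(d\)-th diagonal
block has determinant \(\pm(\det(f_a,f_{ab},n_i)/W)^{\dim S^d}\). So the
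product of the singular values of \(\Lambda^0\) is at least
\(C^{-1}|W|^{-\mu}\).

Now \eqref{eq:siegel}, with \(\lambda=\|\Lambda^0\|\), gives
\(|\Psi(t(x))|\le C|W|^{\mu-2J\varepsilon\rho}\). The Riemann extension theorem
finishes the proof.
\end{proof}

\subsection{The upper bound}

For a solution, at a point where \(\Delta\), \(W\) and all \(u\in\cU\) are
nonzero, put
\[
\sigma=\max_{u\in\cU,\ |\alpha|\le R-4}\Bigl|\frac{\partial^\alpha u}u\Bigr|,
\qquad
B=\max\Bigl\{\sigma,\ \frac1{|\Delta|},\ \frac1{|W|},\
\max_{\Gamma\in\mathcal G}|\Gamma|\Bigr\},
\]
so that \(B\ge\sigma\ge1\). Put also
\[
H'=H+\log|W|-\tfrac12\log|\Delta|.
\]

\begin{proposition}\label{prop:upper}
There is a constant \(C\) such that, for every solution and at every such
point,
\[
\log|\Psi(t)|\le\mu H'+\frac\mu{\sqrt J}\log B+\rho\log\sigma+C.
\]
\end{proposition}

\begin{proof}
All quantities are invariant under translations and under \(\mathrm O(N,\C)\).
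Factoring the symmetric matrix \(F^TF\), we may therefore assume that
\(f(0)=0\) and \(\|F\|\le CB\). We shall show, for \(\lambda=B^{J^a}\) with a
sufficiently large absolute constant \(a\), that
\begin{equation}\label{eq:goal}
s_\rho(\Lambda)\ge\frac1{C\lambda},\qquad
-\log V_\lambda(\Lambda)\le\mu H'+\frac{\mu\,n^{O(1)}}J\log B+C.
\end{equation}
The proposition then follows from \eqref{eq:siegel}, \eqref{eq:logder} and
\eqref{eq:sizes}.

After exponentiation, \eqref{eq:goal} compares semialgebraic functions on a
semialgebraic subset of \(\cY_R\). By Section~\ref{subsec:lattices}, we may
prove it at a \(\K\)-valued point, where constants disappear. Put
\(\LL=\{t\in\K^\rho:\|\Lambda t\|\le1\}\). We must show that
\begin{equation}\label{eq:goalK}
\LL\subset B^{J^{O(1)}}\OO^\rho,\qquad
\vol_\lambda\LL\le\mu H'+\frac{\mu\,n^{O(1)}}J\log B.
\end{equation}

\medskip
\noindent\textbf{Step 1: a crude bound.}
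\smallskip

We have \(\|F^{\pm1}\|\le B^{n^{O(1)}}\) and \(|H'|\le n^{O(1)}\log B\). The
derivatives of order at most \(R-4\) of the elements of \(\mathcal G\) are
bounded by \(B^2\). Differentiating the identity
\[
\partial_aF=F\,(F^TF)^{-1}(F^T\partial_aF)
\]
shows that \(\|p^{(j)}\|\le B^{jn^{O(1)}}\) for \(j\le J\).

Let \(t\in\LL\). The rows with \(\alpha=0\) give \(|t_0|\le1\). Consider a Gram
entry \(\partial^\beta f\cdot\partial^{\beta'}f\) with \(|\beta|=4\) and
\(|\beta'|\le3\). The degree-\((d-4)\) part of its linearization is
\[
\partial^\beta\varphi^{(d)}\cdot\partial^{\beta'}p(0)
+\text{terms involving only }\varphi^{(i)},\ i<d.
\]
Since \(F\) is invertible, these rows bound \(\varphi^{(d)}\) in terms of the
lower parts. By induction, \(\|\varphi\|\le B^{J^{O(1)}}\). By \eqref{eq:phi},
the same holds for \(t\). This is the first half of \eqref{eq:goalK}.

\medskip
\noindent\textbf{Step 2: the graded pieces.}
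\smallskip

Regroup the coordinates. First comes \(t_0\), and then the \emph{blocks}
\((\psi^{(d)},\theta^{(d+2)})\) for \(d=J,\ldots,R\). Here \(\psi^{(J)}\) and
\(\theta^{(R+2)}\) are absent. Consider the elements of \(\LL\) for which
\(t_0\) and all blocks before \(d\) vanish, and let \(\LL_d\) be the lattice of
their \(d\)-th blocks.

For such an element, \(\varphi=O(|x|^d)\), and \(\varphi^{(d)}\) takes values
in \(\nu\). The rows of order \(d-4\) and, if \(d<R\), of order \(d-3\) used in
Step~1 bound \(\varphi^{(d)}\) and \(\varphi^{(d+1)}\). They now involve only
the \(4\)-jet of \(p\). By \eqref{eq:phi},
\begin{equation}\label{eq:radii}
\text{all radii of }\LL_d\text{ are at most }B^{n^{O(1)}}.
\end{equation}

\medskip
\noindent\textbf{Step 3: plane waves.}
\smallskip

Let \(J<d\le R-3\) and \(m=\dim S^{d-3}\). Write
\(E_\zeta^j=(\zeta\cdot x)^j/j!\). Choose general points
\(\zeta_1,\ldots,\zeta_m\in\C^n\). Then Proposition~\ref{prop:wave} applies to
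each of them, and the forms \(E_{\zeta_l}^j\) are linearly independent for
\(d-3\le j\le d+2\). Let \(\Pi\) be the subspace of the \(d\)-th block given by
\[
\theta^{(d+2)}=2\sum_l\eta_lE_{\zeta_l}^{d+2},\qquad
\psi_i^{(d)}=-\sum_l(w_l\cdot e_i)E_{\zeta_l}^d,\qquad
(\eta_l,w_l)\in\K^n\oplus\nu.
\]

Take an element of \(\LL\) as in Step~2 whose \(d\)-th block lies in \(\Pi\).
Then \(\varphi^{(d)}=-\sum w_lE^d_{\zeta_l}\). Differentiating
\(\varphi\cdot\partial^2p=D\theta\) twice gives
\[
\varphi_{ab}\cdot p_{ce}+p_{ab}\cdot\varphi_{ce}
=\sum\bigl(\tfrac12\partial_b\partial_c\partial_e\theta_a
-\varphi_a\cdot p_{bce}\bigr)-2\varphi\cdot p_{abce},
\]
where the sum is over the four choices of the distinguished index \(a\). Thus
the variation of \(G\) is \(O(|x|^{d-1})\), and its leading part corresponds to
\[
\delta q=\sum_lq_{\zeta_l}(\eta_l,w_l)\,E_{\zeta_l}^{d-1}.
\]
Since \(w_l\in\nu\), the Gram entries of type \((i,j)\) with \(i\le3\) and
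\(j\le2\) have variation \(O(|x|^{d-2})\). Hence
\[
\delta Z(P,P')=-\sum_l\bigl(P(\zeta_l)\,w_l\cdot z(P')
+P'(\zeta_l)\,w_l\cdot z(P)\bigr)E_{\zeta_l}^{d-3}+O(|x|^{d-2}).
\]
Up to sign, these are the variations \(\delta_1\) and \(\delta_2\) of
Section~\ref{sec:waves}. The rows of order \(d-1\) for \(\cU_1\) and of order
\(d-3\) for \(\cU_2\) therefore give \((\eta_l,w_l)\in L(\zeta_l)\) for every
\(l\).

By \eqref{eq:W} and Proposition~\ref{prop:wave}, the volume of \(L(\zeta_l)\)
in the coordinates \((\eta,(w\cdot e_i)_i)\) is at most \(H'\). Intersect it
with the ball in \eqref{eq:radii}. If \(\lambda_0=B^{n^{a'}}\), with a
sufficiently large absolute constant \(a'\), the intersection still has
\(\vol_{\lambda_0}\le H'\). Indeed, either no radius is truncated, or one term
equals \(-\log\lambda_0\) and outweighs all the others. So
\(\vol_{\lambda_0}(\LL_d\cap\Pi)\le mH'\). By (L2) and \eqref{eq:radii},
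\[
\vol_{\lambda_0}\LL_d\le mH'+(\operatorname{codim}\Pi)\,n^{O(1)}\log B.
\]
For the four remaining blocks we use \eqref{eq:radii} alone. The sum of the
numbers \(m\) is \(\mu(1+O(n/J))\). So \eqref{eq:sizes} gives
\begin{equation}\label{eq:graded}
\sum_d\vol_{\lambda_0}\LL_d\le\mu H'+\frac{\mu\,n^{O(1)}}J\log B.
\end{equation}

\medskip
\noindent\textbf{Step 4: assembling the blocks.}
\smallskip

Write \(\LL=X\OO^\rho\), with \(X\) block lower triangular. Its first diagonal
entry lies in \(\OO\), and the other diagonal blocks generate the lattices
\(\LL_d\). By Step~1, \(\|X\|\le B^{J^{O(1)}}\). There are at most \(J\)
diagonal blocks. Hence there is a block scalar matrix \(Q\), with
\(\|Q\|\,\|Q^{-1}\|\le B^{J^{O(1)}}\), such that the off-diagonal blocks of
\(QXQ^{-1}\) have norm at most \(\lambda_0^{-1}\).

Take \(a\) so large that \(\lambda\ge\lambda_0\|Q\|\,\|Q^{-1}\|\). If
\(\|E\|\le\lambda^{-1}\), then all columns of \(Q(X+E)Q^{-1}\) lie in
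\((\OO\oplus\bigoplus_d\LL_d)+\lambda_0^{-1}\OO^\rho\). By (L3),
\(\vol_\lambda\LL\le\sum_d\vol_{\lambda_0}\LL_d\). With \eqref{eq:graded}, this
proves \eqref{eq:goalK}.
\end{proof}

\section{The differential equation and Runge approximation}\label{sec:proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(\cQ\) be the product of \(\Psi(t)\), \(\Delta\), \(W\),
\(\mathfrak b(q)\), \(f_{111}\cdot f_{11}\) and the numerators of all
\(u\in\cU\). All factors except the first depend only on the \(4\)-jet, and
they are nonzero for \(f_*\). Since \(\Psi\) is a nonzero form, it does not
vanish identically on \(\{t_0=1\}\). Thus \eqref{eq:realized}, applied to the
\(J\)-jet of \(f_*\), proves (ii).

To prove (i), suppose that \(f\) is an entire solution with
\(\cQ(f)\not\equiv0\). Define functions of the radius by
\[
T=\max\{0,\mean{\log|\Delta|}\}+\mean{h_1+h_2},\qquad
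E=1+\mean{\log\sigma}.
\]
We use operator norms, so that \(h_1\ge0\). The constants in \(O(\cdot)\) may
now depend on \(f\), but not on the radius.

\medskip
\noindent\textbf{Step 1: \(T\) controls \(B\).}
\smallskip

Put \(\gamma=\|G\|\). Since \(|\Delta|\ge\|G^{-1}\|^{-s}\), we have
\(\mean{\log\gamma}\le T\). We need a similar bound for \(\log^+\gamma\).

By Lemma~\ref{lem:gram}, the Gram entries of type \((3,2)\) and their first
derivatives are \(O(\sigma\gamma)\). Decomposing the third derivatives
orthogonally along \(f_a\), \(f_{ab}\) and \(\nu\), we get
\begin{equation}\label{eq:33}
f_P\cdot f_{P'}=\sum_aq(\xi_aP)\,q(\xi_aP')
+O\bigl(\sigma^2\gamma\,e^{h_1+h_2}\bigr)
\end{equation}
for cubic monomials \(P,P'\). On the other hand,
\[
f_{112}\cdot f_{112}-f_{111}\cdot f_{122}
=\partial_2(f_{112}\cdot f_{11})-\partial_1(f_{122}\cdot f_{11})
=O(\sigma\gamma).
\]
Therefore \(|\mathfrak b(q)|\le C\sigma^2\gamma\,e^{h_1+h_2}\), that is,
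\[
\log\gamma\le h_1+h_2+2\log\sigma+\log\frac{\gamma^2}{|\mathfrak b(q)|}+O(1).
\]
The right side is bounded below, so it also bounds \(\log^+\gamma\) up to a
constant. Since \(\mathfrak b(q)\) is a nonzero entire function,
\(\mean{\log^+\gamma}\le3T+O(E)\).

Together with \eqref{eq:33}, this controls the Gram entries of type \((i,j)\)
with \(i,j\le3\). By Lemma~\ref{lem:gram} and the product rule, the other
elements of \(\mathcal G\) are linear combinations of these entries and their
first derivatives, and \(|\partial_a\Gamma|\le\sigma|\Gamma+c_0|\). Finally,
\(\Delta\) and \(W^2\) are nonzero entire functions, and they are polynomials
of degree at most \(N\) in the elements of \(\mathcal G\). For a nonzero entire
function \(u\) we have \(\mean{\log^+|1/u|}\le\mean{\log^+|u|}+O(1)\). We
conclude that
\begin{equation}\label{eq:B}
\mean{\log B}\le n^{O(1)}T+O(E).
\end{equation}

\medskip
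\noindent\textbf{Step 2: comparison of the two bounds for \(\Psi\).}
\smallskip

Proposition~\ref{prop:divisible} gives
\[
\mean{\log|\Psi(t)|}\ge\mu'\mean{\log|W|}-O(1).
\]
By \eqref{eq:theta} and \(\mean{\log|\Delta|}\ge-O(1)\),
\[
\mean{H'}\le\mean{\log|W|}-\frac T{16s^2}+O(1).
\]
Moreover \(\log|W|\le N\log B+O(1)\) and \(N(\mu-\mu')\le\mu/\sqrt J\).
Averaging Proposition~\ref{prop:upper} therefore gives
\[
\frac T{16s^2}\le\frac2{\sqrt J}\mean{\log B}+O(E).
\]
Insert \eqref{eq:B}. Since \(n^{O(1)}=o(\sqrt J)\), for large \(n\) we obtain
\(T=O(E)\), and hence
\begin{equation}\label{eq:final}
\mean{\log B}=O(E).
\end{equation}

\medskip
\noindent\textbf{Step 3: the contradiction.}
\smallskip

The numerators and denominators of the functions in \(\cU\) are polynomials in
the elements of \(\mathcal G\). By \eqref{eq:ldl},
\(E=O(\log^+\mean{\log B}+\log r)\) outside a set of finite measure. With
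\eqref{eq:final}, this gives \(\mean{\log B}=O(\log r)\) along a sequence
\(r\to\infty\). Hence all elements of \(\mathcal G\) are polynomials in \(x\).

Then \(E\) is bounded, and \eqref{eq:final} shows that these polynomials are
constant. In particular,
\[
f_{111}\cdot f_{11}=\tfrac12\partial_1(f_{11}\cdot f_{11})\equiv0.
\]
This is a factor of \(\cQ(f)\), a contradiction.
\end{proof}

\subsection{Failure of approximation and interpolation}

\begin{proof}[Proof of Corollary~\ref{cor:runge}]
Take a solution \(f\) near \(0\) with \(\cQ(f)(0)\ne0\). By
Theorem~\ref{thm:main}(i), a sufficiently high jet of \(f\) at \(0\) lies
outside the closure of the set of jets of entire solutions. The rescaling
\(f\mapsto cf(x/c)\) preserves solutions and entire solutions, so it preserves
this property. For large \(c\), the rescaled map is defined near \(K\). Uniform
convergence on \(K\) implies convergence of jets at \(0\), and the corollary
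follows.
\end{proof}

\begin{remark}\label{rem:example}
Let \(q\) satisfy \(\Delta\ne0\), and let \(Y:\C^n\to\C^s\) be a homogeneous
quadratic map with \(Y_{ab}\cdot Y_{cd}=q(\xi_a\xi_b\xi_c\xi_d)\). Put
\(U_a=-\frac13\sum q(\xi_a\xi_b\xi_c\xi_d)x_bx_cx_d\). Then \((x,U,Y)\) is free,
and it pulls back the nondegenerate form
\(dx\cdot dx+dx\cdot dU+dY\cdot dY\) to the flat metric. So polynomial
solutions exist for every \(N\ge n(n+5)/2\).
\end{remark}

\subsection{Approximation in high codimension}

\begin{proof}[Proof of Proposition~\ref{prop:positive}]
Put \(m=n+s\) and \(l=m+n+1\), so that \(N\ge2l\). Choose linear coordinates
\((u,v,y)\in\C^l\times\C^l\times\C^{N-2l}\) in which the quadratic form is
\(u\cdot v+y\cdot y\).

The projectivized spans of the vectors \(f_a,f_{ab}\) sweep out a set of
dimension at most \(n+m-1\) in \(\mathbb P^{N-1}\). The group
\(\mathrm{SO}(N,\C)\) has two orbits there, and \(\{u=0\}\) has codimension at
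least \(l-1=n+m\) in each. By Sard's theorem, after a general rotation the
\(u\)-component of \(f\) is free near \(K\).

Approximate \(f\) near \(K\) by a polynomial map
\((\tilde u,\tilde v,\tilde y)\). Non-free \(2\)-jets of maps to \(\C^l\) have
codimension \(l-m+1>n\). After adding a small general polynomial map of degree
two, we may thus assume that \(\tilde u\) is free on \(\C^n\). Let \(g\) be the
difference between the flat metric and the induced one. It is entire, and small
near \(K\). By \eqref{eq:identity}, the free map
\((\tilde u,\tilde v+w,\tilde y)\) is a solution provided that
\[
w\cdot d\tilde u=0,\qquad w\cdot\partial^2\tilde u=-g.
\]

This linear system has maximal rank at every point. By Cartan's Theorem~B it
has an entire solution. Near \(K\) its matrix is close to a fixed matrix with a
holomorphic right inverse, so it also has a small solution there. The
difference of the two is a section of the kernel bundle near \(K\). By the
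Oka--Weil theorem, this section can be approximated on \(K\) by entire
sections. We obtain an entire solution \(w\) which is small on \(K\).
\end{proof}

\end{document}
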